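\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{subclaim}{Subclaim}
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Singly and doubly periodic minimal surfaces]{The topological uniqueness of singly and doubly periodic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singly and doubly periodic minimal surfaces of finite topology are shown to be unknotted: in the flat quotient, such a surface is determined up to ambient isotopy by its genus and its ends. The surfaces need not be orientable. The proof is a classification of the one-sided and two-sided Heegaard splittings with essential boundary in the solid torus and in $T^2\times I$.
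\end{abstract}

\maketitle

\section{Introduction}

In 1970, Lawson \cite{lawson} deduced from Waldhausen's theorem \cite{wald} that closed embedded minimal surfaces in the round $3$--sphere are unknotted. The same question has since been studied in flat $3$--manifolds. In the $3$--torus it is answered by work of Meeks \cite{meeks}, Frohman and Hass \cite{fh} and Boileau and Otal \cite{bo}. In $\R^3$, results of Meeks and Yau \cite{my} and Frohman \cite{frohman90} were followed by the complete classification of Frohman and Meeks \cite{fm}. Between these two cases lie the quotients of $\R^3$ by a screw motion or by two translations, where the Scherk, Riemann and Karcher surfaces have finite topology. The theorem of \cite{fm} applies to the lifts of such surfaces, but its isotopies need not respect the periods. Whether the surfaces can be knotted in the quotient appears to have remained open.

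It is proved here that they cannot. Two non-flat, properly embedded minimal surfaces of finite topology in such a quotient are ambiently isotopic if and only if they are homeomorphic and have isotopic ends (Theorem \ref{thm:main}). There is no restriction on the genus, on the number or type of the ends, or on orientability.

Truncating the ends gives a Heegaard splitting with boundary, possibly one-sided, of a solid torus or of $T^2\times I$. Most of the paper is spent showing that these splittings are unique (Theorem \ref{thm:top}). Two-sided splittings of the solid torus are bridge surfaces for a trivial knot or a core knot. No novelty is claimed for that case, for which see Otal \cite{otal} and Hayashi and Shimokawa \cite{hs1,hs2,hs3}, and the extension by Taylor and Tomova \cite{tt}. The cases of interest are the two-sided splittings of $T^2\times I$, which are the bridge surfaces of arbitrary genus for the two cores of a lens space, and the one-sided splittings of both manifolds.

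The tools are the weak reduction of Casson and Gordon \cite{cg} and a sweepout argument of the kind introduced by Gabai \cite{gabai} and by Rubinstein and Scharlemann \cite{rs}. Boundary compressions are handled much as in Bachman, Schleimer and Sedgwick \cite{bss}. For closed one-sided surfaces, the rearrangement of nested compressions used below is due to Johnson \cite{johnson}.

\section{Heegaard splittings with boundary}

In Sections 2 and 3, all $3$--manifolds are compact and orientable, and $M$ is a solid torus or $T^2\times I$. Thus $M$ is irreducible and contains no closed one-sided surface. A torus parallel to a component of $\partial M$ is called \emph{horizontal}. Surfaces are properly embedded, and isotopies may move their boundaries.

Write $N|F$ for the manifold $N$ cut along the surface $F$, and call its components \emph{pieces}. The components of $\partial N$ cut along $\partial F$ are called \emph{regions}. A \emph{compressing disc} for $F$ is an embedded disc that meets $F$ exactly in its boundary, which is essential in $F$. A surface with no compressing disc is \emph{incompressible}. If $X$ is a union of disjoint arcs meeting $F$ exactly in their endpoints, then $F[X]$ denotes the result of tubing $F$ along $X$. The arcs are called \emph{tunnels}.

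\begin{defn}
A \emph{compression body} is a pair $(C,R)$, where $R$ is a compact surface with no sphere components and $C$ is a connected manifold obtained from $R\times I$ by attaching $1$--handles to $R\times\{1\}$. Here $R$ is identified with $R\times\{0\}$. A handlebody with $R=\emptyset$ is also allowed.
\end{defn}

The surface $\partial_+C=\overline{\partial C\setminus R}$ is connected. Three standard facts are used without further comment. Cutting along discs with boundary in $\partial_+C$ gives compression bodies. Any two systems of $1$--handles are related by slides. Any two vertical arcs starting on the same component of $R$ are properly isotopic.

\begin{defn}
A connected surface $K\subset N$ is a \emph{Heegaard splitting} if every piece $C$ of $N|K$ is a compression body, with $R$ the union of the regions in $C$.
\end{defn}

There are two pieces if $K$ is two-sided, and one if $K$ is one-sided.

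\subsection{Stabilisation}

\begin{defn}
A splitting is \emph{stabilised} if it meets some ball in an unknotted once-punctured torus.
\end{defn}

Replacing this punctured torus by a disc gives another splitting. As splittings are connected, the reverse operation is well defined up to isotopy. A two-sided splitting is stabilised exactly when it has compressing discs on opposite sides that meet in one point.

\begin{thm}[Waldhausen \cite{wald}, Boileau--Otal \cite{bo}, Scharlemann--Thompson \cite{st}]\label{thm:closed}
A closed, unstabilised splitting of $S^3$ is a sphere, and one of a solid torus is a horizontal torus. One of $T^2\times I$ is either a horizontal torus, or two horizontal tori tubed along a vertical arc.
\end{thm}

Suppose that the boundary of a ball meets a splitting $K$ in a single circle. The part of $K$ in the ball is then a punctured splitting of $S^3$. If it has positive genus, $K$ is therefore stabilised.

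\begin{thm}[Haken's lemma, Casson--Gordon {\cite[Lemma 1.1]{cg}}]\label{thm:haken}
Let $K$ be a two-sided splitting of $N$, possibly with boundary. If $N$ is reducible, some essential sphere meets $K$ in one circle. Suppose instead that $N$ is irreducible and that $\Delta$ is a union of disjoint compressing discs for the regions. Then $K$ can be isotoped to meet each disc in one circle, with $\Delta$ disjoint from the cocores of a system of $1$--handles on each side.
\end{thm}

In the second case, $K$ is a sum of splittings of the components of $N|\Delta$.

\subsection{Perturbation}

Let $b$ be an annular region. A \emph{bridge disc} for $b$ is a disc in $N|K$ bounded by a spanning arc of $b$ and an arc in $K$. A \emph{short tunnel} across $b$ is a spanning arc of $b$ pushed slightly into $N$, keeping its ends on the surface.

\begin{defn}
A splitting $K$ is \emph{perturbed at $b$} if $b$ is bounded by two distinct curves and $K=G[e]$ for some surface $G$, where $e$ is a short tunnel across $b$.
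\end{defn}

A two-sided splitting is perturbed at $b$ whenever a bridge disc for $b$ meets a compressing disc on the other side in one point. Indeed, compression gives $K=G[e]$, and the bridge disc guides an isotopy of $e$ to a short tunnel.

Now take a splitting $K_0$ of $M$ and an annulus $b$, essential in $\partial M$, inside one of its regions. Push the interior of $b$ into $M$ to get an annulus $b'$, and tube $b'$ to $K_0$ along a vertical arc of the compression body. Call the result a \emph{perturbation} of $K_0$. Up to isotopy, it depends only on $K_0$, the region and the slope of $b$. It is stabilised if $K_0$ is.

\begin{lem}\label{lem:perturb}
Let $K$ be a splitting of $M$ whose boundary curves are essential in $\partial M$. Suppose that $K$ is perturbed at a region $b$ of the boundary torus $T$.
\begin{enumerate}
\item $K$ is a perturbation of a splitting $K_0$ with $\partial K_0=\partial K\setminus\partial b$.
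\item If $T$ contains at least three curves of $\partial K$, then $K$ is perturbed at every region of $T$, and the perturbations of $K_0$ in the various regions of $T$ are all isotopic.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K=G[e]$. Let $K_0$ be $G$ with the two curves $\partial b$ joined by a pushed-in copy of $b$. Widen the solid tube around $e$ until it fills a slab $b\times I$, apart from a neighbourhood of one fibre $t$. This shows that $K=(K_0\cup b')[t]$.

The manifold $M|K_0$ is obtained from $M|K$ in three moves. Cut along the meridian disc of $t$ and discard the product between $b$ and $b'$. Cut along the meridian disc of $e$. Then attach the slab along $\partial b\times I$. The first two moves leave compression bodies, and the third extends their product structure over $b$. Hence $K_0$ is a splitting and $t$ is vertical, which proves (1).

For (2), let $c$ be a boundary curve of the region of $K_0$ containing $b$, and let $a$ be the annulus between $c$ and $b$. The arc $t$ can be moved to a short tunnel across $a$, so $K$ is perturbed at $a$. Applying (1) at $a$ gives the surface $K_0\cup b'$ with the curves $\partial a$ joined by an annulus. This is $K_0$, moved by an isotopy that carries $c$ across $a\cup b$. Thus $K$ is also a perturbation of $K_0$ in the region on the other side of $c$. Continue around $T$.
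\end{proof}

\subsection{Compression}

Suppose that a splitting $K$ of $M$, with $\partial K\neq\emptyset$, is written as $F[X]$, where $F$ has no sphere components. For a piece $N$ of $M|F$, let $C_N$ be a regular neighbourhood of the copies of $F$ in $\partial N$ together with the tunnels in $N$. Let $K_N$ be its frontier.

The complement of $C_N$ is a component of $M|K$ cut along the meridian discs of the tubes, so it is a compression body. Hence $K_N$ is a two-sided splitting of $N$, even when $K$ is one-sided. Another system of $1$--handles for $C_N$ gives tunnels that differ from $X$ by slides in $N$. A sliding endpoint can avoid the finitely many endpoints on the other side of $F$, so the slides change $F[X]$ only by an isotopy. Thus $K$ is determined by the splittings $K_N$. For two-sided surfaces this is the amalgamation of Schultens \cite{schultens}.

\begin{lem}\label{lem:tunnels}
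Let $K=F[X]$ as above, and suppose that $K$ is not stabilised.
\begin{enumerate}
\item Every piece $N$ is irreducible, and no $K_N$ is stabilised.
\item If $K_N$ is perturbed at a region $b\subset\partial M$, then $X$ can be chosen to contain a short tunnel across $b$.
\item $K$ is isotopic to $F'[X']$, where $F'$ is incompressible and has no sphere components. If $K$ is two-sided and $X$ has tunnels on both sides of $F$, then $X'$ can be taken to have tunnels on both sides of $F'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $K_N$ is stabilised, one tunnel can be chosen to be a small unknotted arc, so $K$ is stabilised. If $N$ is reducible, Theorem \ref{thm:haken} gives an essential sphere meeting $C_N$ in one disc. This sphere bounds a ball $B$ in $M$, which must contain a closed component of $F$. There are parts of $F$ on both sides of the disc, so it can be taken as the meridian disc of a tunnel. Then $\partial B$ meets $K$ in one circle and $K\cap B$ has positive genus. Again $K$ is stabilised.

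(2) Write $K_N=G[e]$. The solid tube around $e$ lies in $C_N$, and cutting $C_N$ along its meridian disc leaves one or two compression bodies. Choose their $1$--handles away from $\partial G$. Together with the tube, these form a system of $1$--handles for $C_N$.

(3) Let $D$ be a compressing disc for $F$, lying in the piece $N$. By (1) and Theorem \ref{thm:haken}, the tunnels can be chosen disjoint from $D$. Compress $F$ along $D$ and add the dual arc to $X$. The tubed surface is unchanged.

This creates a sphere only if $\partial D$ lies on a torus component $G$, and in that case a different move is used. As $N$ is irreducible, it is a solid torus bounded by $G$. By (1) and Theorem \ref{thm:closed}, it contains no tunnel. Some tunnel $x$ joins $G$ to another component of $F$. Slide all other endpoints off $G$ along $x$. The union of $N$ and the solid tube around $x$ is then a neighbourhood of a loop attached by an arc, and is isotopic to a single solid tube. Delete $G$, and replace $x$ by the core of that tube.

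Each move compresses $F$ or deletes a component, so the process ends. Neither move lowers the number of tunnels on either side.
\end{proof}

\subsection{Incompressible surfaces}

The incompressible surfaces in $M$ are known. The one-sided ones arise from the construction of Bredon and Wood \cite{bw}.

\begin{thm}[Rubinstein \cite{rubinstein}, Przytycki \cite{przytycki}; see also \cite{bartolini,frohman86}]\label{thm:incomp}
Let $F\subset M$ be a connected incompressible surface, other than a sphere, whose boundary curves are essential in $\partial M$. If $F$ is two-sided, it is a meridian disc, a boundary-parallel annulus of non-meridional slope, or a vertical annulus or horizontal torus in $T^2\times I$.

If $F$ is one-sided, it has exactly one curve on each boundary torus and is determined up to isotopy by its slopes. The slope is non-meridional in a solid torus, and the two slopes are distinct in $T^2\times I$. Such a surface is built from a meridian disc or a vertical annulus by adding layers $T^2\times I$. Each layer contains a once-punctured M\"obius band whose only critical point is a saddle.
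\end{thm}

\begin{lem}\label{lem:P}
A one-sided surface $P$ as in Theorem \ref{thm:incomp} is a Heegaard splitting.
\end{lem}

\begin{proof}
In a layer, a regular level torus cut along $P$ is an annulus, and the critical one is a disc. The cut-open layer is thus the boundary connected sum $(a'\times I)\natural(a\times I)$, where $a'$ and $a$ are its two regions. Adding a layer therefore replaces the previous complement $C$ by $C\natural(a\times I)$. The result follows by induction, starting from the ball complementary to a meridian disc, or from a single layer.
\end{proof}

\section{Heegaard splittings of the solid torus and $T^2\times I$}

The plan is to remove boundary curves two at a time by undoing perturbations, until at most two remain on each torus, and then to list the surfaces that are left. A two-sided splitting is \emph{strongly irreducible} if it has no disjoint compressing discs on opposite sides. Such splittings are treated by a sweepout. All others are compressed to an incompressible surface, and are recovered from two-sided splittings of the pieces.

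\begin{thm}\label{thm:top}
Let $\gamma$ be a nonempty union of disjoint essential curves in $\partial M$. Any two Heegaard splittings of $M$ with boundary $\gamma$ and the same Euler characteristic are isotopic.
\end{thm}

\begin{proof}
Since stabilisation is well defined, it suffices to show that an unstabilised splitting $K$ is determined up to isotopy by $\gamma$.

Note first that $\gamma$ determines whether $K$ is one-sided. This happens exactly when the dual class of $K$ in $H^1(M;\Z_2)$ is nonzero, and that group injects into $H^1(T;\Z_2)$ for each boundary torus $T$. Hence the number of curves on each torus is odd if $K$ is one-sided, and even otherwise.

\begin{claim}
Let $K$ be an unstabilised splitting with boundary $\gamma$.

(i) If a boundary torus contains at least three curves of $\gamma$, then $K$ is perturbed at each of its regions.

(ii) If no boundary torus does, then $K$ is as follows.
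\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For meridians of a solid torus, $K$ consists of meridian discs joined cyclically by short tunnels.
\item For two longitudes of a solid torus, $K$ is a boundary-parallel annulus.
\item For any other $\gamma$ consisting of two curves on one torus, $K$ is a perturbation of a horizontal torus.
\item For two curves on each torus of $T^2\times I$, with slopes that meet once, $K$ is the four-holed sphere described in Step 2.
\item For two curves on each torus of $T^2\times I$, with any other slopes, $K$ is a horizontal torus perturbed on both sides.
\item For one non-meridional curve on each boundary torus, $K$ is the one-sided surface of Theorem \ref{thm:incomp}, or a vertical annulus with one short tunnel if the two slopes agree.
\end{enumerate}
\end{claim}

Each surface in (ii) is determined up to isotopy by $\gamma$. In case (i), Lemma \ref{lem:perturb} shows that $K$ is determined by an unstabilised splitting with two fewer boundary curves. The theorem therefore follows from the claim by induction on the number of curves.

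One test for stabilisation is used repeatedly. Suppose that a horizontal torus $T'$ is tubed along a vertical arc to a boundary-parallel annulus of slope $\sigma$. A vertical annulus containing the arc gives a compressing disc that runs along $T'$ with slope $\sigma$. If $T'$ is instead tubed to another horizontal torus, there is such a disc for every slope. Two discs on opposite sides of $T'$, with slopes that meet once, show that the surface is stabilised. In particular, the surface in (e) would be stabilised if its slopes met once. Using a meridian disc, the surface in (c) would be stabilised if $\gamma$ were longitudinal.

The claim is proved in four steps. Steps 2 and 3 treat two-sided splittings, by induction on $-\chi(K)$.

\begin{step}
Suppose that $\gamma$ consists of meridians of a solid torus.
\end{step}

By Lemma \ref{lem:tunnels} and Theorem \ref{thm:incomp}, $K=F[X]$ where $F$ consists of meridian discs. Each piece $N$ is a ball containing one annular region $b$ of $\partial M$. Apply Theorem \ref{thm:haken} to a disc bounded by the core of $b$. This writes $K_N$ as a sum of two splittings of balls, each with one boundary curve. Neither is stabilised, so both are discs by Waldhausen's theorem. Thus $K_N$ is an annulus parallel to $b$, and $N$ contains a single short tunnel. Hence $K$ is as in (a), for any number of curves, and (i) and (ii) both hold.

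From now on, $\gamma$ is not meridional.

\begin{step}
Suppose that $K$ is two-sided and strongly irreducible.
\end{step}

Let $V$ and $W$ be the two sides. If $K$ is an annulus, both sides are products and (b) holds. Assume that it is not. For a bridge disc $D$ of a region $a$, let $D^*$ be the frontier of a regular neighbourhood of $D\cup a$ in its side. The curve $\partial D^*$ cuts a pair of pants containing $\partial a$ from $K$, so $D^*$ is a compressing disc.

\begin{subclaim}
There are disjoint bridge discs $D\subset V$ and $E\subset W$.
\end{subclaim}

Choose a surface $Q$, with $\partial Q$ meeting $\gamma$ minimally, as follows. In a solid torus, $Q$ is a meridian disc. In $T^2\times I$, it is a vertical annulus. If $\gamma$ has two different slopes, $Q$ has one of them. Otherwise the slope of $Q$ meets that of $\gamma$ once.

Thicken $\gamma$ to $\gamma\times I$. Sweep out $M$ by copies $K_t$ of $K$, for $0<t<1$, with $\partial K_t=\gamma\times\{t\}$, running from a spine of $V$ to a spine of $W$. Arrange that $K_t$ is transverse to $Q$ except at finitely many times, at each of which there is one interior tangency.

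Consider a component of $K_t\cap Q$ that is either an arc, or a circle essential in $K_t$. Call it \emph{labelled} if it cuts a disc from $Q$ whose interior meets $K_t$ only in circles inessential in $K_t$. Its label is $V$ or $W$, according to the side on which this disc leaves it. After removing the inessential circles by disc exchanges, the disc becomes a bridge disc or a compressing disc on that side. The label $V$ occurs for $t$ near $0$, and the label $W$ occurs for $t$ near $1$.

Suppose that a transverse level has no label. Innermost circle and outermost arc arguments show that every circle inessential in $Q$ is inessential in $K_t$, and that no arc is boundary-parallel in $Q$. As there are arcs, $Q$ is an annulus and $\gamma$ has the same slope on both tori. After an isotopy, $K\cap Q$ consists of spanning arcs of $Q$. Each rectangle of $V\cap Q$ joins a region $a_0$ on one torus to a region $a_1$ on the other, and each region of $V$ occurs exactly once in this way. In the solid torus $Z=M|Q$, the cut-open regions $a_0,a_1$ and the two copies of the rectangle form a meridional annulus $\bar a$.

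The rectangles are discs dual to the annuli $a_0$. Hence $V|Q$ is homeomorphic to $V$ with $2$--handles attached along all the $a_0$, and under this homeomorphism each $\bar a$ corresponds to $a_1$. It follows that attaching $2$--handles to $V|Q$ along any subset of the $\bar a$ gives a handlebody. By Gordon \cite{gordon}, a system of annuli with this property has a system of disjoint dual discs. So $V|Q$ is a compression body on the annuli $\bar a$, and the same argument applies to $W|Q$.

Thus $K$ cut along $Q$ is an unstabilised splitting of $Z$ with meridional boundary. By Step 1, it consists of an even number of discs joined cyclically by tubes. The meridian discs of two consecutive tubes are disjoint and lie on opposite sides, and each has non-separating boundary. This contradicts strong irreducibility.

Every transverse level therefore has a label. Consequently, both labels occur at one level, or they occur just before and just after one tangency. In the latter case the two systems of curves are push-offs of the singular intersection to opposite sides of $Q$. In either case there are disjoint discs $D\subset V$ and $E\subset W$, each a compressing disc or a bridge disc. If $D$ were a compressing disc, then $E$ or $E^*$ would be a compressing disc disjoint from it. By symmetry, both are bridge discs, and the subclaim is proved.

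\medskip

Let $a$ and $b$ be the regions of $D$ and $E$. They share a boundary curve, as otherwise $D^*$ and $E^*$ would be disjoint.

Suppose that they share exactly one. Then $D^*$ meets $E$ in one point, so $K$ is perturbed at $b$ and is a perturbation of a splitting $K_0$. If $K_0$ were not an annulus, the compression body containing the vertical arc would have a $1$--handle. Its cocore and the meridian disc of the tube would be disjoint compressing discs on opposite sides of $K$. Hence $K_0$ is an annulus, $\gamma$ consists of four longitudes of a solid torus, and (i) holds by Lemma \ref{lem:perturb}.

Suppose that they share both, so that $a\cup b$ is a boundary torus $T$. Boundary compress $K$ along $D$ and $E$ to get $K'$. This surface meets $T$ in two curves, whose slope meets that of $\gamma\cap T$ once. They divide $T$ into annuli $A_1$ and $A_2$, and $K$ is recovered by attaching a band $\beta_i$ across each $A_i$. A compressing disc for $K'$ would be a compressing disc for $K$ disjoint from $D^*$ and $E^*$. So $K'$ is incompressible, and each of its components meets $T$. It is not a pair of discs, since $K$ is not an annulus. By Theorem \ref{thm:incomp}, two possibilities remain.

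First, $K'$ may be one annulus, parallel to $A_1$ say. Then $K'\cup\beta_2$ is a horizontal torus, tubed vertically to a pushed-in copy of the disc $A_2\setminus\beta_2$. Adding $\beta_1$ turns this disc into an annulus. So $K$ is a perturbation of a horizontal torus. The test above excludes longitudes, and (c) holds.

Second, $K'$ may be two vertical annuli. Then the slopes of $\gamma$ meet once and $K$ is a four-holed sphere. Any two choices of bands are related by $m$ Dehn twists in $A_1$ and $n$ in $A_2$, extended over $T^2\times I$ as a product. If the two choices give the same slope, then $m+n=0$ and this homeomorphism is isotopic to the identity. Thus $K$ is determined by $\gamma$, and (d) holds.

\begin{step}
Suppose that $K$ is two-sided and not strongly irreducible.
\end{step}

Compress along disjoint discs on opposite sides to write $K=F[X]$, with a tunnel on each side of $F$. A sphere component of $F$ would contain copies of both discs. A curve separating the copies of one from those of the other would be essential in $K$ and would bound discs on both sides. As $M$ is irreducible, $K$ would be stabilised. So there is no such sphere. By Lemma \ref{lem:tunnels}, $F$ may now be taken incompressible, still with tunnels on both sides.

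By Theorem \ref{thm:incomp}, $F$ consists of annuli and tori, and every piece $N$ is a solid torus or $T^2\times I$. The number of tunnels in $N$ is $-\chi(K_N)/2$, and the total number is $-\chi(K)/2$. At least two pieces contain tunnels. Hence the inductive hypothesis applies to every $K_N$ with boundary, while Theorem \ref{thm:closed} applies to the others.

To prove (i), take a curve $c$ on the given torus, with adjacent regions $a$ and $b$. Since $\partial a\neq\partial b$, it may be assumed that the annulus of $F$ containing $c$ does not have boundary $\partial b$. Let $N$ be the piece containing $b$. The torus of $\partial N$ that contains $b$ then has at least four curves of $\partial K_N$. By induction, $K_N$ is perturbed at $b$. By Lemma \ref{lem:tunnels}(2) so is $K$, and (i) follows from Lemma \ref{lem:perturb}.

To prove (ii), suppose first that $F$ contains a vertical annulus. Then $F$ is a pair of vertical annuli, and each piece is a solid torus with four curves. As above, $K$ is perturbed at a region. It is therefore a perturbation of an unstabilised splitting $K_0$ with boundary on one torus only. By induction $K_0$ is as in (c), so $K$ is as in (e).

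Otherwise, $F$ consists of $k\geq0$ horizontal tori and one boundary-parallel annulus for each boundary torus that meets $\gamma$. The tunnels are then as follows. By (b), the product cut off by an annulus contains none. By (c), the piece between an annulus and the nearest horizontal torus contains one vertical tunnel. By Theorem \ref{thm:closed}, the piece between two consecutive horizontal tori contains one vertical tunnel. By the same theorem, the piece between a horizontal torus and a component of $\partial M$ disjoint from $\gamma$ contains none.

If $k\geq2$, the test above applies at a horizontal torus next to an annulus, and $K$ is stabilised. Since two pieces contain tunnels, it follows that $k=1$ and that $\gamma$ meets both boundary tori. So $K$ is a horizontal torus perturbed on both sides. The test excludes slopes that meet once, and (e) holds. This completes the induction for two-sided splittings.

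\begin{step}
Suppose that $K$ is one-sided.
\end{step}

Write $K=F[X]$ with $F$ incompressible. Each boundary torus has an odd number of curves, so $F$ contains a vertical annulus or a one-sided surface. In particular, it contains no horizontal torus.

If $F$ has no one-sided component, it consists of annuli and all its pieces are solid tori. Put $\Delta=\emptyset$ in this case.

Suppose that $F$ has a one-sided component $P$. By Lemma \ref{lem:P}, $M|P$ is a compression body, so the cores of its regions are independent in $H_1(M|P;\Z_2)$. Hence no other component of $F$ has exactly one curve on each boundary torus, and $F\setminus P$ consists of boundary-parallel annuli. Let $\Delta$ be the cocores of a system of $1$--handles for $M|P$. An innermost circle argument makes $\Delta$ disjoint from the annuli, and by Theorem \ref{thm:haken} the tunnels can be chosen disjoint from $\Delta$.

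In both cases, every component $Y$ of $(M|F)|\Delta$ is a solid torus, on which the copies of $\gamma$ are longitudes. The tunnels in $Y$ define a two-sided splitting $K_Y$. Slides in $Y$ are slides in $M|F$. So $K_Y$ is unstabilised and Lemma \ref{lem:tunnels}(2) applies to it. By Steps 2 and 3, the claim holds for $K_Y$.

To prove (i), choose a curve $c$ on the given torus that belongs to an annulus of $F$. As in Step 3, one of the regions adjacent to $c$, say $b$, lies in a component $Y$ with at least four curves. Then $K_Y$ is perturbed at $b$, hence so is $K$, and Lemma \ref{lem:perturb} applies.

To prove (ii), note that $F$ is now connected. If $F=P$, every $Y$ has two curves, so by (b) it contains no tunnel. Thus $K=P$. If $F$ is a vertical annulus, there is a single $Y$, with four curves. By (i) and (b), $K_Y$ is a perturbation of an annulus. So there is one tunnel, and it can be chosen short across either region of $\partial M$. Hence (f) holds, and the claim is proved.
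\end{proof}

\section{Periodic minimal surfaces}

Let $\Gamma$ be generated by a screw motion of $\R^3$, possibly a translation, or by two independent translations. In the first case, let $M_r\subset\R^3/\Gamma$ be the solid torus of radius $r$ about an axis. In the second, $\R^3/\Gamma=T^2\times\R$ and $M_r=T^2\times[-r,r]$. In both cases $M_r$ has convex boundary.

Throughout this section, $S\subset\R^3/\Gamma$ is a connected, non-flat, properly embedded minimal surface of finite topology.

\subsection{Ends}

\begin{thm}[Meeks--Rosenberg \cite{mr1,mr2}]
The surface $S$ has finite total curvature. Each of its ends has a limiting tangent plane, and is asymptotic to an end of a plane, a helicoid or a flat annulus.
\end{thm}

For all large $r$, it follows that $S$ meets $\partial M_r$ transversely in essential curves, one for each end. Outside $M_r$, the pair $(\R^3/\Gamma,S)$ is a product.

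\begin{defn}
Two such surfaces have \emph{isotopic ends} if their intersections with $\partial M_r$ are isotopic in $\partial M_r$ for large $r$. Equivalently, they have the same number of ends, with the same slope, at each end of $\R^3/\Gamma$.
\end{defn}

\subsection{Unknottedness}

The passage to Heegaard splittings is a barrier argument, of the kind used in \cite{fm,my}.

\begin{prop}\label{prop:heegaard}
For large $r$, the surface $K=S\cap M_r$ is a Heegaard splitting of $M_r$ with nonempty boundary.
\end{prop}

\begin{proof}
By the strong half-space theorem of Hoffman and Meeks \cite{hm}, two disjoint, properly embedded minimal surfaces in $\R^3$ are planes. Hence the preimage $\widetilde S\subset\R^3$ is connected and meets every plane. In particular $\partial K\neq\emptyset$, and $\pi_1(S)$ maps onto $\Gamma$. If $S$ is two-sided, every loop can therefore be homotoped off it, and $S$ separates. So each piece $C$ of $M_r|K$ meets $K$ in a connected surface, which is either a copy of $K$ or its orientable double cover. The piece $C$ is irreducible.

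Compress this connected surface into $C$ as far as possible, discarding spheres. This splits off a compression body and leaves a two-sided incompressible surface $F\subset C$, with the same boundary as the regions of $C$. It suffices to show that every component of $F$ is an annulus parallel to a region. Suppose that some component $G$ is not.

For $s>r$, let $C_s$ be the piece of $M_s|S$ containing $C$. It is obtained by adding a solid torus $b\times[r,s]$ for each region $b$ of $C$. Extend $G$ along $\partial G\times[r,s]$. The boundary of $C_s$ is piecewise smooth and mean convex, with interior angles less than $\pi$. By the existence theorem for least area incompressible surfaces in such manifolds \cite{hass-scott}, the extended surface is isotopic, relative to its boundary, to a stable minimal surface $G_s\subset C_s$.

If $G_s$ missed $M_r$, it would be an incompressible surface in one of the solid tori $b\times[r,s]$, with boundary contained in the longitudes $\partial b\times\{s\}$. It would then be an annulus parallel to $b\times\{s\}$, contrary to the choice of $G$. So $G_s$ contains a point of $M_r$, at distance at least $s-r$ from $\partial G_s$.

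Schoen's estimate \cite{schoen} bounds the second fundamental form of a two-sided stable minimal surface in a flat $3$--manifold by a constant divided by the distance to its boundary. Hence, as $s\to\infty$, a subsequence of lifts of the $G_s$ converges to a plane. This plane lies in the closure of one component of $\R^3\setminus\widetilde S$, and it meets $\widetilde S$. By the maximum principle it equals $\widetilde S$, which is impossible as $S$ is not flat.
\end{proof}

\begin{thm}\label{thm:main}
Two connected, non-flat, properly embedded minimal surfaces of finite topology in $\R^3/\Gamma$ are ambiently isotopic if and only if they are homeomorphic and have isotopic ends.
\end{thm}

\begin{proof}
An ambient isotopy preserves each end of $\R^3/\Gamma$ and acts trivially on its homology, so the conditions are necessary.

Conversely, choose $r$ large enough for both surfaces. After an ambient isotopy of each, they agree with the same product $\gamma\times[r,\infty)$ outside $M_r$. By Proposition \ref{prop:heegaard}, their intersections with $M_r$ are Heegaard splittings with boundary $\gamma$ and the same Euler characteristic. Theorem \ref{thm:top} gives an isotopy of $M_r$ carrying one to the other. Extend it over $\partial M_r\times[r,\infty)$ as a product.
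\end{proof}

Equivalently, the two periodic surfaces in $\R^3$ are isotopic through $\Gamma$--invariant embedded surfaces. The proof also identifies each isotopy class. It is obtained from one of the surfaces (a)--(f) by perturbing and adding trivial handles. For example, an orientable surface with Scherk ends in $\R^2\times S^1$ is isotopic to a saddle tower with trivial handles added.

\begin{thebibliography}{99}

\bibitem{bss} D Bachman, S Schleimer, E Sedgwick, \emph{Sweepouts of amalgamated 3--manifolds}, Algebr. Geom. Topol. 6 (2006) 171--194.

\bibitem{bartolini} L Bartolini, \emph{Structural properties of bounded one-sided surfaces in link spaces}, arXiv:1101.2603.

\bibitem{bo} M Boileau, J-P Otal, \emph{Sur les scindements de Heegaard du tore $T^3$}, J. Differential Geom. 32 (1990) 209--233.

\bibitem{bw} G\,E Bredon, J\,W Wood, \emph{Non-orientable surfaces in orientable 3--manifolds}, Invent. Math. 7 (1969) 83--110.

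\bibitem{cg} A\,J Casson, C\,McA Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987) 275--283.

\bibitem{frohman86} C Frohman, \emph{One-sided incompressible surfaces in Seifert fibered spaces}, Topology Appl. 23 (1986) 103--116.

\bibitem{frohman90} C Frohman, \emph{The topological uniqueness of triply periodic minimal surfaces in $\R^3$}, J. Differential Geom. 31 (1990) 277--283.

\bibitem{fh} C Frohman, J Hass, \emph{Unstable minimal surfaces and Heegaard splittings}, Invent. Math. 95 (1989) 529--540.

\bibitem{fm} C Frohman, W\,H Meeks III, \emph{The topological classification of minimal surfaces in $\R^3$}, Ann. of Math. 167 (2008) 681--700.

\bibitem{gabai} D Gabai, \emph{Foliations and the topology of 3--manifolds III}, J. Differential Geom. 26 (1987) 479--536.

\bibitem{gordon} C\,McA Gordon, \emph{On primitive sets of loops in the boundary of a handlebody}, Topology Appl. 27 (1987) 285--299.

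\bibitem{hass-scott} J Hass, P Scott, \emph{The existence of least area surfaces in 3--manifolds}, Trans. Amer. Math. Soc. 310 (1988) 87--114.

\bibitem{hs1} C Hayashi, K Shimokawa, \emph{Heegaard splittings of the trivial knot}, J. Knot Theory Ramifications 7 (1998) 1073--1085.

\bibitem{hs2} C Hayashi, K Shimokawa, \emph{Heegaard splittings of the pair of the solid torus and the core loop}, Rev. Mat. Complut. 14 (2001) 479--501.

\bibitem{hs3} C Hayashi, K Shimokawa, \emph{Thin position of a pair (3--manifold, 1--submanifold)}, Pacific J. Math. 197 (2001) 301--324.

\bibitem{hm} D Hoffman, W\,H Meeks III, \emph{The strong halfspace theorem for minimal surfaces}, Invent. Math. 101 (1990) 373--377.

\bibitem{johnson} J Johnson, \emph{One-sided and two-sided Heegaard splittings}, arXiv:1112.0471.

\bibitem{lawson} H\,B Lawson Jr, \emph{The unknottedness of minimal embeddings}, Invent. Math. 11 (1970) 183--187.

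\bibitem{meeks} W\,H Meeks III, \emph{The theory of triply periodic minimal surfaces}, Indiana Univ. Math. J. 39 (1990) 877--936.

\bibitem{mr1} W\,H Meeks III, H Rosenberg, \emph{The global theory of doubly periodic minimal surfaces}, Invent. Math. 97 (1989) 351--379.

\bibitem{mr2} W\,H Meeks III, H Rosenberg, \emph{The geometry of periodic minimal surfaces}, Comment. Math. Helv. 68 (1993) 538--578.

\bibitem{my} W\,H Meeks III, S-T Yau, \emph{The topological uniqueness of complete minimal surfaces of finite topological type}, Topology 31 (1992) 305--316.

\bibitem{otal} J-P Otal, \emph{Pr\'esentations en ponts du n\oe ud trivial}, C. R. Acad. Sci. Paris S\'er. I Math. 294 (1982) 553--556.

\bibitem{przytycki} J\,H Przytycki, \emph{Nonorientable, incompressible surfaces in punctured-torus bundles over $S^1$}, arXiv:1812.11228.

\bibitem{rubinstein} J\,H Rubinstein, \emph{One-sided Heegaard splittings of 3--manifolds}, Pacific J. Math. 76 (1978) 185--200.

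\bibitem{rs} H Rubinstein, M Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3--manifolds}, Topology 35 (1996) 1005--1026.

\bibitem{st} M Scharlemann, A Thompson, \emph{Heegaard splittings of $(\mathrm{surface})\times I$ are standard}, Math. Ann. 295 (1993) 549--564.

\bibitem{schoen} R Schoen, \emph{Estimates for stable minimal surfaces in three dimensional manifolds}, from: ``Seminar on minimal submanifolds'', Ann. of Math. Stud. 103, Princeton Univ. Press (1983) 111--126.

\bibitem{schultens} J Schultens, \emph{The classification of Heegaard splittings for (compact orientable surface)$\,\times S^1$}, Proc. London Math. Soc. 67 (1993) 425--448.

\bibitem{tt} S\,A Taylor, M Tomova, \emph{Heegaard surfaces for certain graphs in compressionbodies}, arXiv:0910.3019.

\bibitem{wald} F Waldhausen, \emph{Heegaard-Zerlegungen der 3--Sph\"are}, Topology 7 (1968) 195--203.

\end{thebibliography}

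\end{document}
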